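\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\intR}{\int_{-\infty}^{+\infty}}

\title{Wave Functions of the Deformed $\su(1,1)$ Oscillator\\ from Euler's Beta Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lie algebra $\su(1,1)$ deformed by a reflection operator gives rise to an oscillator model whose position operator has spectrum $\R$. Jafarov, Stoilova and Van der Jeugt expressed its wave functions through continuous dual Hahn polynomials, using difference relations for these polynomials, their orthogonality relation and the determinacy of their moment problem. We give a short proof of their theorem, for all positive values of the two parameters, which assumes none of these results. The weight function is integrated by applying the ordinary Plancherel formula to Euler's beta integral, rotated through a right angle. The same computation supplies the estimate needed for completeness, and the eigenvalue equation is read off from the norms.
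\end{abstract}

\section{Introduction}

In an algebraic model of the quantum oscillator, the position, momentum and Hamiltonian are elements of some algebra, and the main problem is to diagonalize the position operator in its representations. For the positive discrete series of $\su(1,1)$ the answer involves Meixner--Pollaczek polynomials~\cite{Klimyk}. Jafarov, Stoilova and Van der Jeugt~\cite{JSV} solved the problem for a deformation $\su(1,1)_\gamma$ with representations depending on two parameters $a,c>0$. According to their main theorem, the position operator has spectrum $\R$, and its wave functions form a complete orthonormal system built from two families of continuous dual Hahn polynomials. Symmetric polynomials of this kind also occur in the scheme of continuous $-1$ orthogonal polynomials, where their orthogonality is inherited from the Wilson polynomials~\cite{PVZ}.

The proof in~\cite{JSV} has three parts. The eigenvalue equation is checked by means of two contiguous relations for ${}_3F_2$ series. Orthonormality is taken from the theory of continuous dual Hahn polynomials. Completeness is deduced from the known determinacy of their moment problem.

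Most of the difficulty lies in the second part, which rests on a limit case of the de Branges--Wilson integral~\cite{deBranges,Wilson}. This integral can be evaluated by residues and Dougall's ${}_5F_4$ sum~\cite{Wilson}, \cite[Section~3.6]{AAR}, or by the Plancherel theorem for the Jacobi function transform~\cite{Koornwinder}, \cite[Section~2.1]{Neretin}. One can also use recurrences in the parameters~\cite{Miller}, after which a periodic factor remains to be determined.

The present paper starts from the observation that the oscillator does not need the general integral. Its weight function is the even part of $\pi^{-1}e^{\pi x}|\Gamma(a+ix)\Gamma(c+ix)|^2$. Up to a constant, this last function is the squared modulus of the Mellin transform of $t^a(1+it)^{-a-c}$. So the ordinary Plancherel formula turns the integral of the weight into a beta integral. The device is modelled on Titchmarsh's proof of Barnes' first lemma~\cite[(7.8.3)]{Titchmarsh}, which Koelink extended to the continuous Hahn polynomials~\cite{Koelink}. There the factor $e^{\pi x}$ is absent, and $1+t$ takes the place of $1+it$. For another Barnes-type integral with an exponential factor, see~\cite{Jantzen}. The value of our integral is known, but we have not seen it obtained in this way.

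The other steps adapt classical arguments. Testing orthogonality against polynomials that shift a parameter of the weight is Wilson's method~\cite{Wilson}; see also \cite[Section~3.2]{Neretin}. Recovering recurrence coefficients from norms is standard~\cite[Chapter~I]{Chihara}, and here it makes the contiguous relations unnecessary. Completeness is proved as for the Hermite functions~\cite[Section~6.5]{AAR}.

Section~\ref{sec2} recalls the model and lists the textbook facts that are used. The weight function is integrated in Section~\ref{sec3}, and the theorem is derived in Section~\ref{sec4}. Two special cases are considered in Section~\ref{sec5}, and a final section compares the proof with the original one.

\section{The algebra $\su(1,1)_\gamma$ and its position operator}\label{sec2}

The algebra $\su(1,1)_\gamma$ of~\cite{JSV} has generators $J_0$, $J_\pm$, $R$ and relations
\[
R^2=1,\quad [R,J_0]=\{R,J_\pm\}=0,\quad [J_0,J_\pm]=\pm J_\pm,\quad [J_+,J_-]=-2J_0-\gamma R .
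\]
Throughout, $a,c>0$ and $\gamma=(2a-1)(2c-1)$. Let $\Hil_a$ be the Hilbert space with orthonormal basis $|a,n\rangle$ $(n=0,1,2,\ldots)$, and put
\begin{equation}\label{beta}
\beta_{2n}=\sqrt{n(n+a+c-1)},\qquad \beta_{2n+1}=\sqrt{(n+a)(n+c)} .
\end{equation}
In the representation $\Hil_a$, the operators $R$ and $J_0$ multiply $|a,n\rangle$ by $(-1)^n$ and $n+a+c-\frac12$ respectively, while $J_+|a,n\rangle=2\beta_{n+1}|a,n+1\rangle$ and $J_-|a,n\rangle=2\beta_n|a,n-1\rangle$. The position operator $\hat q=\frac12(J_++J_-)$ is thus the symmetric operator
\begin{equation}\label{q}
\hat q\,|a,n\rangle=\beta_{n+1}\,|a,n+1\rangle+\beta_n\,|a,n-1\rangle ,
\end{equation}
defined on finite linear combinations of the basis vectors. Only \eqref{beta} and \eqref{q} matter in what follows. A formal series $\sum_n A_n\,|a,n\rangle$ is a formal eigenvector of $\hat q$ for the eigenvalue $x$ when
\begin{equation}\label{eig}
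xA_n=\beta_{n+1}A_{n+1}+\beta_nA_{n-1}\qquad (n\geq0,\ A_{-1}=0).
\end{equation}

Let $(z)_k=z(z+1)\cdots(z+k-1)$. For real $x$, the ${}_3F_2$ series that defines the continuous dual Hahn polynomials~\cite[Section~9.3]{KLS} can be written as
\begin{equation}\label{S}
S_n(x^2;a,b,c)=(a+b)_n(a+c)_n\sum_{k=0}^n(-1)^k\binom nk\frac{|(a+ix)_k|^2}{(a+b)_k(a+c)_k}.
\end{equation}
No property of $S_n$ other than this definition will be assumed.

Besides $\Gamma(z+1)=z\Gamma(z)$ and the reflection formula $|\Gamma(\frac12+ix)|^2=\pi/\cosh\pi x$, we use the following three facts.
\begin{itemize}
\item Euler's beta integral~\cite[Section~1.1]{AAR}: for $\operatorname{Re}r>0$ and $\operatorname{Re}s>0$,
\begin{equation}\label{euler}
\int_0^\infty\frac{t^{r-1}\,dt}{(1+t)^{r+s}}=\frac{\Gamma(r)\Gamma(s)}{\Gamma(r+s)} .
\end{equation}
\item The Fourier transform $\widetilde g(x)=\int g(u)e^{ixu}du$ is injective on $L^1(\R)$, and Plancherel's formula $\int|\widetilde g|^2=2\pi\int|g|^2$ holds for $g\in L^1(\R)\cap L^2(\R)$.
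\item A densely defined symmetric operator $T$ is essentially self-adjoint if $T+i$ and $T-i$ have dense ranges~\cite[Corollary to Theorem~VIII.3]{RS}.
\end{itemize}

\section{The weight function and its integral}\label{sec3}

The weight function of the model is
\begin{equation}\label{w}
w(x)=w_{a,c}(x)=\left|\frac{\Gamma(a+ix)\Gamma(c+ix)}{\Gamma(\frac12+ix)}\right|^2
=\frac{\cosh\pi x}{\pi}\,\rho(x),\qquad \rho(x)=|\Gamma(a+ix)\Gamma(c+ix)|^2 .
\end{equation}
Both $w$ and $\rho$ are positive and even, and the functional equation of the Gamma function gives
\begin{equation}\label{shift}
|(a+ix)_k|^2\,|(c+ix)_j|^2\,w_{a,c}(x)=w_{a+k,c+j}(x).
\end{equation}
Everything else that we need to know about $w$ is in the next proposition.

\begin{proposition}\label{prop1}
For all $a,c>0$, the function $e^{2|x|}w(x)$ is integrable over $\R$, and
\begin{equation}\label{mass}
\intR x^{2\epsilon}\,w_{a,c}(x)\,dx=\Gamma(a+\epsilon)\Gamma(c+\epsilon)\Gamma(a+c),\qquad \epsilon\in\{0,1\}.
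\end{equation}
\end{proposition}

\begin{proof}
Take $r=a+ix$ and $s=c-ix$ in \eqref{euler}, and replace $t$ by $zt$ with $z>0$:
\[
\int_0^\infty \frac{t^{a+ix}}{(1+zt)^{a+c}}\,\frac{dt}{t}
=z^{-a-ix}\,\frac{\Gamma(a+ix)\Gamma(c-ix)}{\Gamma(a+c)} .
\]
With principal branches, both sides are holomorphic for $|\arg z|<\pi$, since $|1+zt|/(1+t)$ is bounded away from zero, locally uniformly in $z$. So the identity holds for $z=e^{i\theta}$ with $|\theta|<\pi$, and then $|z^{-a-ix}|=e^{\theta x}$. In the variable $u=\log t$, the left hand side is the Fourier transform of a continuous function that decays exponentially at both ends. Plancherel's formula yields
\begin{equation}\label{planch}
\frac1{2\pi}\intR e^{2\theta x}\rho(x)\,dx
=\Gamma(a+c)^2\int_0^\infty\frac{t^{2a-1}\,dt}{|1+e^{i\theta}t|^{2a+2c}}<\infty,\qquad |\theta|<\pi .
\end{equation}
The values $\theta=\pm(1+\frac\pi2)$ show that $e^{2|x|}w(x)$ is integrable. For $\theta=\frac\pi2$ one has $|1+it|^2=1+t^2$, and the last integral is again of the form \eqref{euler}, in the variable $t^2$. As $\rho$ is even,
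\[
\intR w(x)\,dx=\frac1\pi\intR e^{\pi x}\rho(x)\,dx
=2\Gamma(a+c)^2\int_0^\infty\frac{t^{2a-1}\,dt}{(1+t^2)^{a+c}}
=\Gamma(a)\Gamma(c)\Gamma(a+c).
\]
This is \eqref{mass} for $\epsilon=0$. The case $\epsilon=1$ follows from it, because $x^2w_{a,c}=w_{a+1,c}-a^2w_{a,c}$ and $a(a+c)-a^2=ac$.
\end{proof}

\section{The wave functions and the spectrum of the position operator}\label{sec4}

Even and odd indices can be treated together. For $n\ge0$ and $\epsilon\in\{0,1\}$, put
\begin{equation}\label{Ph}
P_{2n+\epsilon}(x)=(-1)^nx^\epsilon S_n(x^2;a,\epsilon,c),\qquad
h_{2n+\epsilon}=n!\,\Gamma(n+a+\epsilon)\Gamma(n+c+\epsilon)\Gamma(n+a+c).
\end{equation}
By \eqref{S}, $P_n$ is a real monic polynomial of degree $n$, with $P_n(-x)=(-1)^nP_n(x)$.

\begin{proposition}\label{prop2}
For all $m,n\geq0$ one has $\intR P_m(x)P_n(x)w(x)\,dx=h_n\delta_{mn}$.
\end{proposition}

\begin{proof}
The polynomial $T_{2j+\epsilon}(x)=x^\epsilon|(c+ix)_j|^2$ is monic of degree $2j+\epsilon$. It therefore suffices to show that $\int P_nT_mw=h_n\delta_{mn}$ for $m\leq n$. For indices of opposite parity the integrand is odd. For equal parity, insert \eqref{S} and use \eqref{shift} and \eqref{mass}:
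\begin{align*}
\intR P_{2n+\epsilon}T_{2j+\epsilon}\,w\,dx
&=(a+\epsilon)_n(a+c)_n\sum_{k=0}^n(-1)^{n-k}\binom nk
\frac{\Gamma(a+k+\epsilon)\Gamma(c+j+\epsilon)\Gamma(a+c+k+j)}{(a+\epsilon)_k(a+c)_k}\\
&=\Gamma(n+a+\epsilon)\Gamma(j+c+\epsilon)\Gamma(n+a+c)\sum_{k=0}^n(-1)^{n-k}\binom nk(a+c+k)_j .
\end{align*}
The last sum is the $n$th difference of a monic polynomial of degree $j$ in $k$. It equals $0$ for $j<n$ and $n!$ for $j=n$.
\end{proof}

In other words, the functions $\psi_n^{(a,c)}=\sqrt{w/h_n}\,P_n$ are orthonormal in $L^2(\R)$.

The eigenvalue equation now requires no manipulation of series. For $n\geq1$, the polynomial $xP_n-P_{n+1}$ has degree at most $n-1$, by parity. It is orthogonal to all polynomials of degree less than $n-1$, so it equals $\lambda P_{n-1}$ for some constant $\lambda$. Integrating against $P_{n-1}w$ gives $\lambda h_{n-1}=h_n$. On the other hand, \eqref{Ph} shows that
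\[
\frac{h_{2n+1}}{h_{2n}}=(n+a)(n+c),\qquad \frac{h_{2n}}{h_{2n-1}}=n(n+a+c-1),
\]
that is, $h_n/h_{n-1}=\beta_n^2$. Hence $xP_n=P_{n+1}+\beta_n^2P_{n-1}$, and this also holds for $n=0$ with $P_{-1}=0$. After multiplication by $\sqrt{w/h_n}$ it becomes
\begin{equation}\label{rec}
x\,\psi_n^{(a,c)}(x)=\beta_{n+1}\psi_{n+1}^{(a,c)}(x)+\beta_n\psi_{n-1}^{(a,c)}(x).
\end{equation}

Completeness and self-adjointness both come from one density statement. Let $D$ be the linear span of the $\psi_n^{(a,c)}$, which consists of all functions $p\sqrt w$ with $p$ a complex polynomial.

\begin{proposition}\label{prop3}
The subspaces $(x+i)D$ and $(x-i)D$ are dense in $L^2(\R)$.
\end{proposition}

\begin{proof}
Suppose that $f\in L^2(\R)$ is orthogonal to $(x\pm i)D$, for one choice of sign. Then all moments of $g(x)=\overline{f(x)}\,(x\pm i)\sqrt{w(x)}$ vanish. By Proposition~\ref{prop1} and the Cauchy--Schwarz inequality, $e^{|x|/2}g(x)$ is integrable. So $\widetilde g(s)$ is holomorphic in the strip $|\operatorname{Im}s|<\frac12$, and all its derivatives at $s=0$ are zero. It follows that $\widetilde g=0$, whence $g=0$ and $f=0$ almost everywhere.
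\end{proof}

Collecting these results, we obtain \cite[Theorem~1]{JSV}, with the operator-theoretic content made explicit.

\begin{theorem}\label{main}
Let $a,c>0$ and $\gamma=(2a-1)(2c-1)$. For every real $x$, the series
\[
v(x)=\sum_{n=0}^\infty\psi_n^{(a,c)}(x)\,|a,n\rangle
\]
is a nonzero formal eigenvector of the position operator $\hat q$ in $\Hil_a$ for the eigenvalue $x$. Here
\begin{align*}
\psi_{2n}^{(a,c)}(x)&=\sqrt{w(x)}\,\frac{(-1)^nS_n(x^2;a,0,c)}{\sqrt{n!\,\Gamma(n+a)\Gamma(n+c)\Gamma(n+a+c)}},\\
\psi_{2n+1}^{(a,c)}(x)&=\sqrt{w(x)}\,\frac{(-1)^n\,x\,S_n(x^2;a,1,c)}{\sqrt{n!\,\Gamma(n+a+1)\Gamma(n+c+1)\Gamma(n+a+c)}},
\end{align*}
with $w$ as in \eqref{w}. These functions form an orthonormal basis of $L^2(\R)$. The operator $\hat q$ is essentially self-adjoint, and its closure is unitarily equivalent to multiplication by $x$ in $L^2(\R)$; in particular its spectrum is $\R$. Finally,
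\begin{equation}\label{delta}
\sum_{n=0}^\infty\psi_n^{(a,c)}(x)\psi_n^{(a,c)}(x')=\delta(x-x'),\qquad
\langle v(x),v(x')\rangle=\delta(x-x').
\end{equation}
\end{theorem}

The relations \eqref{delta} are identities of kernels. For $f\in L^2(\R)$, write $f_n=\int f\,\psi_n^{(a,c)}dx$ and $v[f]=\int f(x)v(x)\,dx=\sum_nf_n|a,n\rangle$. The first relation says that $\sum_nf_n\psi_n^{(a,c)}$ converges to $f$ in $L^2(\R)$. The second says that $\langle v[f],v[g]\rangle=\int\bar fg\,dx$ for all $f,g\in L^2(\R)$. In~\cite{JSV} the second relation is written symbolically as $\int v(x)v(x')\,dx=\delta(x-x')$. One might also read this as the closure relation $\int|v(x)\rangle\langle v(x)|\,dx=1$, whose matrix elements are just the orthonormality relations of the $\psi_n^{(a,c)}$.

\begin{proof}
Equation \eqref{rec} is the eigenvalue equation \eqref{eig}, and $\psi_0^{(a,c)}(x)>0$. The $\psi_n^{(a,c)}$ are orthonormal by Proposition~\ref{prop2}. They are complete by Proposition~\ref{prop3}, since $D\supset(x+i)D$. The two relations \eqref{delta} are the expansion of $f$ in this basis and Parseval's identity.

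The map $|a,n\rangle\mapsto\psi_n^{(a,c)}$ thus extends to a unitary operator from $\Hil_a$ onto $L^2(\R)$. By \eqref{q} and \eqref{rec}, it carries $\hat q$ to multiplication by $x$ on $D$, which is essentially self-adjoint by Proposition~\ref{prop3}. The closure is then the only self-adjoint extension. It must therefore be multiplication by $x$ on the maximal domain, and this operator has spectrum $\R$.
\end{proof}

The momentum operator $\hat p=\frac i2(J_+-J_-)$ is the conjugate of $\hat q$ by the unitary map $|a,n\rangle\mapsto i^n|a,n\rangle$. So it has spectrum $\R$ as well, with formal eigenvectors $\sum_ni^n\psi_n^{(a,c)}(p)\,|a,n\rangle$.

\section{Special cases}\label{sec5}

Nothing in the proof requires $\gamma\neq0$. For $c=\frac12$ one finds $\beta_n=\frac12\sqrt{n(n+2a-1)}$ and $w(x)=|\Gamma(a+ix)|^2$, and Theorem~\ref{main} describes the undeformed model of~\cite{Klimyk}. By the duplication formula, \eqref{mass} then gives the familiar Meixner--Pollaczek normalization $\int w\,dx=2^{1-2a}\pi\,\Gamma(2a)$.

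The case $a=c=1$, where $\gamma=1$, gives an independent check of \eqref{mass} for the deformed algebra. Here $w(x)=\pi x^2\cosh\pi x/\sinh^2\pi x$, and an integration by parts gives
\[
\intR w(x)\,dx=\intR\frac{2x\,dx}{\sinh\pi x}=1=\Gamma(1)\Gamma(1)\Gamma(2).
\]

\section{Conclusion}

The spectral theory of the $\su(1,1)_\gamma$ oscillator follows from the single identity \eqref{planch}. At $\theta=\frac\pi2$ this identity replaces the de Branges--Wilson integral, with no residue calculus, summation theorem or limit in the parameters. For $\theta$ beyond $\frac\pi2$ it gives exponential integrability, so that neither Stirling's formula nor a theorem on the moment problem is needed. One finite difference then produces the orthogonality and the norms for both parities, and the ratios of the norms take the place of the two contiguous relations of~\cite{JSV}.

The shortcut depends on the factor $\cosh\pi x$ in \eqref{w}, which appears because the parameter $b$ in \eqref{S} takes only the values $0$ and $1$. It does not by itself evaluate the continuous dual Hahn integral for arbitrary $b$, but these two values are all that the oscillator requires.

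\end{document}
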